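\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Cat}[1]{\mathbf{#1}}
\newcommand{\Sets}{\Cat{Sets}}
\newcommand{\OS}{\Cat{OS}}
\newcommand{\EMod}{\Cat{EMod}}
\newcommand{\BEMod}{\Cat{BEMod}}
\newcommand{\CCH}{\Cat{CCH}}
\newcommand{\Cstar}{\Cat{Cstar}}
\newcommand{\Alg}{\mathit{Alg}}
\newcommand{\obs}{\mathrm{obs}}
\newcommand{\op}{^{\mathrm{op}}}
\newcommand{\Exp}{\mathcal{E}}
\newcommand{\Dst}{\mathcal{D}}
\newcommand{\UF}{\mathcal{UF}}
\newcommand{\Obs}{\mathcal{O}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\Ef}{\mathrm{Ef}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\lam}[2]{\lambda #1.\,#2}
\newcommand{\tuple}[1]{\langle #1\rangle}
\newcommand{\set}[2]{\{#1\;|\;#2\}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
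\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\title{The Expectation Monad of a von Neumann Algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The expectation monad of Jacobs and Mandemaker arises by dualizing into
the unit interval. Its observable algebras are convex compact Hausdorff
spaces, dual to Banach effect modules, and a theorem of \'Swirszcz shows
that it has no other algebras. We replace the unit interval by the
effects of an arbitrary von Neumann algebra $N$ and determine exactly
how far these results reach. All algebras of the resulting monad on sets
are observable if and only if $N$ is injective. The duality survives
under precisely the same condition, with operator systems as dual
objects. In particular, the opposite of the category of complete
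operator systems is monadic over sets. For injective $N$ we also
identify the algebras that appear when complete positivity is left out
of the definition. As an application, operator systems are the
coalgebras of a non-commutative Radon comonad.
\end{abstract}

\section{Introduction}\label{IntroSec}

A state space can be presented in two ways. Functional analysis presents
it concretely, as a compact convex subset of a dual vector space.
Category theory presents it by operations and equations: all ways of
forming a new state out of given ones are collected in a monad, and a
state space is an algebra of this monad. When the two presentations
agree one has a completeness theorem, saying that the equations alone
produce enough observables to tell states apart. The model for such
results is Manes' description of compact Hausdorff spaces as algebras of
the ultrafilter monad $\UF$.

This article starts from the probabilistic instance found by Jacobs and
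Mandemaker~\cite{JM}. They dualize into the unit interval, within the
category $\EMod$ of effect modules, and obtain the expectation monad
$\Exp(X)=\EMod([0,1]^X,[0,1])$. Their main theorem relates its algebras
to convex compact Hausdorff spaces and to Banach effect modules:
\begin{equation}\label{JMEqn}
\CCH_{\obs}\;\cong\;\Alg_{\obs}(\Exp)\;\simeq\;\BEMod\op.
\end{equation}
The subscript selects the \emph{observable} objects, whose points are
separated by morphisms to $[0,1]$. The remaining algebras were left open
in~\cite{JM}. It is now known that there are none, by a theorem of
\'Swirszcz~\cite{Swirszcz}, see~\cite{JMF,Furber}. On the quantum side
there are dualities between operator systems and compact matrix convex
sets~\cite{WW,DK}. Those convex sets are given inside a locally convex
space, so they are observable by assumption. Our aim is to supply the
completeness theorem in the quantum setting, and to find out where it
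stops.

We fix a non-zero von Neumann algebra $N$, write $N^X$ for the algebra
of bounded functions $X\to N$, and study the following monad on $\Sets$:
\[
\Exp_N(X)\;=\;\{\text{unital completely positive maps } N^X\to N\}.
\]
For $N=\C$ this is $\Exp$. The \emph{degree} $d\in\{1,2,\ldots,\infty\}$
of $N$ is the supremum of the sizes of the matrix algebras inside $N$.
Our results fall into three parts.
\begin{enumerate}
\item Every $\Exp_N$-algebra is observable if and only if $N$ is
injective. For each non-injective $N$ we construct an algebra with more
than one point on which all observables are constant
(Propositions~\ref{InjProp} and~\ref{NonInjProp}).

\item The observable algebras are dual to the category $\OS_d$ of
complete $d$-minimal operator systems if and only if $N$ is injective.
In that case they are also the observable convex compact Hausdorff
spaces with coefficients in $N$. Together with the first part this is
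our main result, Theorem~\ref{MainThm}.

\item One can also substitute the effects $\Ef(N)$ for $[0,1]$ in the
formula of~\cite{JM}, without asking for complete positivity. The
duality with Banach effect modules then holds only for commutative $N$.
For all injective $N$ the algebras are dual to an explicit class of
operator systems (Theorem~\ref{PosThm}).
\end{enumerate}
Thus~\eqref{JMEqn} becomes the case $N=\C$ of the following statement,
which has no observability condition in the middle:
\[
\CCH_{N,\obs}\;\cong\;\Alg(\Exp_N)\;\simeq\;\OS_d\op
\qquad\text{for every injective } N.
\]
Injectivity cannot be weakened. It holds for matrix algebras, for
$B(H)$, and for all hyperfinite von Neumann algebras. It fails for the
von Neumann algebra of any non-amenable discrete group.

For $N=B(H)$ an element of $\Exp_N(X)$ is a quantum instrument with
outcomes in $X$, not necessarily normal. It acts on an algebra by
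performing the instrument and continuing according to the outcome. When
$H$ is infinite-dimensional, $\OS_d$ contains all complete operator
systems. So a bare set on which instruments act, subject only to the
monad laws, is the space of $B(H)$-valued states of a unique complete
operator system. No topology or ambient vector space has to be supplied.

The paper is arranged as follows. Section~\ref{RecapSec} recalls
operator systems. Section~\ref{MonadSec} introduces the monad, and
Section~\ref{UFDstSec} relates it to ultrafilters and distributions.
Section~\ref{AlgSec} settles when its algebras are observable, and
Section~\ref{DualitySec} contains the duality. Section~\ref{EModSec}
treats the variant defined by effect modules. In Section~\ref{RadonSec}
we transfer the duality from sets to $C^*$-algebras.
Section~\ref{EarlierSec} compares the results with earlier work.

\section{A recap on operator systems}\label{RecapSec}

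We collect the operator-algebraic facts that are used later,
see~\cite{Paulsen,BO}. For monads and Beck's theorem we refer
to~\cite[Ch.~VI]{MacLane}.

An \emph{operator system} $A$ is a norm-closed self-adjoint subspace of
a unital $C^*$-algebra that contains the unit, together with the
positive cones $M_n(A)^+$. Thus all our operator systems are complete.
The zero system is allowed. The category $\OS$ has unital completely
positive (ucp) maps as morphisms. An \emph{embedding} is a ucp map that
also reflects positivity at every matrix level; it is isometric.
Products in $\OS$ consist of bounded families. We write
$\Ef(A)=\set{a\in A}{0\le a\le 1}$ for the effects of $A$, and call a
ucp map $A\to\C$ a \emph{scalar state}. A positive map into a
commutative $C^*$-algebra is completely positive, and so is an
$n$-positive map into $M_n$.

\begin{lemma}\label{StateLem}
Let $A$ be a non-zero operator system.
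\begin{enumerate}
\item A hermitian functional $f$ on $A$ with $f(1)=0$ and $\|f\|\le2$ is
a difference of two scalar states.
\item If $B\subseteq A$ is a subsystem and $a\in A\setminus B$, then
there are two scalar states that agree on $B$ and differ on $a$.
\end{enumerate}
\end{lemma}

\begin{proof}
Extend $f$ to a hermitian functional of the same norm on a surrounding
$C^*$-algebra. Its Jordan decomposition $f_+-f_-$ satisfies
$f_+(1)=f_-(1)=\|f\|/2$. Add $1-\|f\|/2$ times a fixed state to both
parts. For the second point, Hahn--Banach gives a hermitian functional
of norm at most $2$ that vanishes on $B$ but not on $a$. Now apply the
first point.
\end{proof}

An operator system $N$ is \emph{injective} if ucp maps into $N$ extend
along embeddings. Arveson's extension theorem says that $B(H)$ is
injective. Products and retracts of injective systems are injective.
Hence a von Neumann algebra $N\subseteq B(H)$ is injective precisely
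when $\id_N$ extends to a ucp map $B(H)\to N$. We need one deep result,
due to Connes~\cite{Connes} for factors with separable predual;
see~\cite[\S9.3]{BO} for the general case.

\begin{theorem}[Injective algebras are semidiscrete]\label{ConnesThm}
For an injective von Neumann algebra $N$ there is a net of ucp maps
$\theta_\gamma\colon N\to N$, each a composite of ucp maps
$N\to M_{k_\gamma}\to N$, with $\theta_\gamma(b)\to b$ ultraweakly for
all $b\in N$.
\end{theorem}

For $N=B(H)$ this is elementary: compress to finite-dimensional
subspaces. We also use that a ucp map from any von Neumann algebra to
$M_k$ is a pointwise limit of normal ucp maps~\cite[\S1.6]{BO}.

For $1\le d\le\infty$ let $\OS_d\subseteq\OS$ be the full subcategory of
systems that embed in a product of matrix algebras $M_n$ with $n\le d$.
For finite $d$ these are the $d$-minimal systems of~\cite{Xhabli}. The
two extreme cases are:
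\[
\OS_\infty=\OS\qquad\text{and}\qquad\OS_1\simeq\BEMod.
\]
The equivalence on the right sends $A$ to $\Ef(A)$. It combines
Kadison's representation theorem~\cite{Kadison} with the equivalence
between complete order unit spaces and Banach effect modules
from~\cite{JM}.

The \emph{degree} of a non-zero von Neumann algebra is the supremum of
the numbers $n$ for which it has a $*$-subalgebra isomorphic to $M_n$,
not necessarily with the same unit. Degree $1$ means commutative.

\begin{lemma}\label{DegreeLem}
Let $N$ have degree $d$.
\begin{enumerate}
\item Each $M_n$ with $n\le d$ is a retract of $N$ in $\OS$.
\item An operator system lies in $\OS_d$ if and only if it embeds in a
power $N^X$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $M_n\subseteq N$ has unit $e$ and $\rho$ is a state on $M_n$, then
$b\mapsto b+\rho(b)(1-e)$ is an embedding. It has a left inverse by
Arveson's theorem. This gives the first point and one half of the
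second. For the other half it suffices that $N\in\OS_d$, which is clear
if $d=\infty$. If $d<\infty$, the type decomposition shows that $N$ is a
finite product of algebras $C(K,M_n)$ with $n\le d$.
\end{proof}

\section{The expectation monad}\label{MonadSec}

From here on $N$ is a non-zero von Neumann algebra and $d$ is its
degree. We write
\[
\St(A)=\OS(A,N)
\]
for the set of $N$-valued states of $A$. A scalar state $\omega$ is
regarded as the element $\omega(-)1$ of $\St(A)$. A family
$(\phi_i)_{i\in I}$ in $\St(A)$ is the same as a single ucp map
$\tuple{\phi_i}\colon A\to N^I$. So $X\mapsto N^X$ is left adjoint to
$\St\colon\OS\op\to\Sets$, and by Lemma~\ref{DegreeLem} the adjunction
restricts to $\OS_d$. The induced monad is $\Exp_N(X)=\St(N^X)$, with:
\begin{equation}\label{MonadEqn}
\Exp_N(f)(h)=\lam{a}{h(a\circ f)},\qquad
\eta(x)=\lam{a}{a(x)},\qquad
\mu(G)=\lam{a}{G\big(\lam{k}{k(a)}\big)}.
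\end{equation}

It is convenient to read an algebra $\alpha\colon\Exp_N(X)\to X$ as a
set with operations. Each $h\in\Exp_N(I)$ gives an $I$-ary operation:
\[
h[x_i]\;=\;\alpha\big(\Exp_N(i\mapsto x_i)(h)\big).
\]
Homomorphisms and subalgebras have their usual meaning with respect to
these operations. A \emph{congruence} is an equivalence relation on $X$
that is a subalgebra of $X\times X$. As for every monad on $\Sets$, the
quotient by a congruence is again an algebra. The comparison functor
makes each $\St(A)$ into an algebra, with operations:
\begin{equation}\label{OpEqn}
h[\phi_i]\;=\;h\circ\tuple{\phi_i}.
\end{equation}
In particular $\Ef(N)\cong\St(\C^2)$ is an algebra.

\begin{example}\label{OpEx}
The following operations will be used.
\begin{enumerate}
\item Convex combinations $(b,c)\mapsto rb+(1-r)c$, for $r\in[0,1]$.
\item Each $\theta\in\St(N)$ is a unary operation
$\phi\mapsto\theta\circ\phi$. If $\theta$ is a scalar state, then so is
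the result.
\item Each $p\in\Ef(N)$ gives a binary operation
$m_p(b,c)=\sqrt{p}\,b\sqrt{p}+\sqrt{1-p}\,c\sqrt{1-p}$. On scalar states
it yields $m_p[\omega,\omega']=\omega(-)p+\omega'(-)(1-p)$.
\end{enumerate}
\end{example}

\section{The expectation, ultrafilter and distribution monads}
\label{UFDstSec}

As in~\cite{JM}, two smaller monads provide algebras with a topology and
with a convex structure. Closed balls in $N$ are ultraweakly compact and
the cones $M_n(N)^+$ are ultraweakly closed. Hence an ultrafilter
$\mathcal F$ on $X$ determines an element of $\Exp_N(X)$, namely
\[
\tau(\mathcal F)\;=\;\lam{a}{\textstyle\lim_{\mathcal F}a}.
\]
The formula for iterated ultrafilter limits in a compact Hausdorff space
says that $\tau\colon\UF\Rightarrow\Exp_N$ is a map of monads. By Manes'
theorem every $\Exp_N$-algebra is thus a compact Hausdorff space,
homomorphisms are continuous, and subalgebras are closed. By
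\eqref{OpEqn}, the topology on $\St(A)$ is that of pointwise ultraweak
convergence. This applies in particular to $\Exp_N(X)=\St(N^X)$.

Next, let $\Dst_N(X)\subseteq\Exp_N(X)$ consist of the maps
\[
a\;\longmapsto\;\theta\big(a(x_1),\ldots,a(x_n)\big),
\qquad x_i\in X,\quad \theta\colon N^n\to N\text{ normal and ucp}.
\]
Normal maps are closed under composition, so $\Dst_N$ is a submonad. For
$N=\C$ it is the distribution monad. For $N=B(H)$ its operations are the
$C^*$-convex combinations $\sum_j v_j^*x_{i_j}v_j$, with
$\sum_jv_j^*v_j=1$, of finitely many points $x_i$.

\begin{proposition}\label{DenseProp}
If $N$ is injective, then $\Dst_N(X)$ is dense in $\Exp_N(X)$.
\end{proposition}

\begin{proof}
Both sets are empty if $X$ is, so choose $x_0\in X$. Each
$h\in\Exp_N(X)$ is the limit of the maps $\theta_\gamma\circ h$, with
$\theta_\gamma$ as in Theorem~\ref{ConnesThm}. We may therefore assume
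$h=v\circ g$, for ucp maps $g\colon N^X\to M_k$ and $v\colon M_k\to N$.
After a second approximation we may assume that $g$ is normal. For a
finite set $F\subseteq X$ containing $x_0$, let $r_F\colon X\to F$ fix
$F$ and send all other points to $x_0$. As $F$ grows, $a\circ r_F\to a$
ultraweakly for each $a\in N^X$. So the maps
$\lam{a}{h(a\circ r_F)}\in\Dst_N(X)$ converge to $h$.
\end{proof}

\section{Algebras of the expectation monad}\label{AlgSec}

This section decides when all algebras are observable. We first turn the
question into one about congruences on state spaces.

\subsection{Observables}

The \emph{observables} of an algebra $\alpha\colon\Exp_N(X)\to X$ are
the bounded functions for which $\alpha(h)$ behaves as a barycenter of
$h$:
\[
\Obs(X)\;=\;\set{a\in N^X}{a(\alpha(h))=h(a)\text{ for all }h\in\Exp_N(X)}.
\]
This is a subsystem of $N^X$, so it lies in $\OS_d$. Its effects are
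exactly the homomorphisms $X\to\Ef(N)$. We call $X$ \emph{observable} if
$\Obs(X)$ separates its points, and write $\Alg_{\obs}(\Exp_N)$ for the
full subcategory of such algebras. Every $\St(A)$ is observable, and so
is every subalgebra of it.

Swapping arguments turns a function $g\colon X\to\St(A)$ into a ucp map
$\overline g\colon A\to N^X$. By~\eqref{OpEqn}, $g$ is a homomorphism
iff $g(\alpha(h))=h\circ\overline g$ for all $h$, that is, iff
$\overline g$ lands in $\Obs(X)$. So $\Obs$ is left adjoint to
$\St\colon\OS_d\op\to\Alg(\Exp_N)$. The unit is
\[
u_X\colon X\longrightarrow\St(\Obs(X)),\qquad u_X(x)=\lam{a}{a(x)},
\]
and it is injective iff $X$ is observable.

For a congruence $R$ on $\St(A)$ we define a subsystem of $A$ by:
\[
A^R\;=\;\set{a\in A}{\phi(a)=\psi(a)\text{ for all }(\phi,\psi)\in R}.
\]

\begin{lemma}\label{CounitLem}
Let $A\in\OS_d$.
\begin{enumerate}
\item The counit $A\to\Obs(\St(A))$ is an isomorphism. Hence
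$\St\colon\OS_d\op\to\Alg(\Exp_N)$ is full and faithful.
\item Let $q\colon\St(A)\to X$ be a surjective homomorphism with kernel
$R$. Then there is an isomorphism $\Obs(X)\cong A^R$, under which
$u_X(q(\phi))$ is the restriction of $\phi$ to $A^R$.
\end{enumerate}
\end{lemma}

\begin{proof}
Assume $A\neq0$, the other case being trivial, and put $Y=\St(A)$. The
evaluation map $e\colon A\to N^Y$ is an embedding by
Lemma~\ref{DegreeLem}, and its range lies in $\Obs(Y)$. The structure
map of $Y$ is $h\mapsto h\circ e$. Suppose $a\in\Obs(Y)$, and let
$\omega,\omega'$ be scalar states of $N^Y$ that agree on $e(A)$. Then:
\[
\omega(a)1\;=\;a(\omega\circ e)\;=\;a(\omega'\circ e)\;=\;\omega'(a)1.
\]
So $a\in e(A)$ by Lemma~\ref{StateLem}.

For the second point, $b\mapsto b\circ q$ embeds $N^X$ in $N^Y$, with
range the functions that are constant on $R$-classes. Since $q$ is a
homomorphism and $\Exp_N(q)$ is surjective, $b$ is an observable iff
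$b\circ q$ is one. Thus $\Obs(X)$ is identified with $e(A^R)$. If
$b\circ q=e(a)$, then $u_X(q(\phi))(b)=b(q(\phi))=\phi(a)$.
\end{proof}

The second point applies to every algebra $X$, by taking $A=N^X$ and
$q=\alpha$.

\subsection{Congruences}

In this subsection $A$ is a non-zero operator system and $R$ is a
congruence on $\St(A)$, also written as $\sim$. Being a subalgebra, $R$
is convex and closed. It is also symmetric, so
\[
W\;=\;\set{t(\phi-\psi)}{t\ge0,\ \phi\sim\psi}
\]
is a real vector space of linear maps $A\to N$. The next two lemmas do
not need injectivity, and their arguments are classical.

\begin{lemma}\label{CancelLem}
For $\phi,\psi\in\St(A)$ one has $\phi\sim\psi$ if and only if
$\phi-\psi\in W$.
\end{lemma}

\begin{proof}
Only one direction needs proof. Let $\phi-\psi=t(\chi-\chi')$ with
$t\geq0$ and $\chi\sim\chi'$. Call $r\in(0,1]$ \emph{good} if
$r\phi+(1-r)\chi\sim r\psi+(1-r)\chi$. The number $r=1/(1+t)$ is good,
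because:
\[
r\phi+(1-r)\chi\;\sim\;r\phi+(1-r)\chi'\;=\;r\psi+(1-r)\chi.
\]
If $r$ is good then so is $2r/(1+r)$, since by convexity of $R$:
\[
\frac{r\phi+r\phi+(1-r)\chi}{1+r}\;\sim\;
\frac{r\phi+r\psi+(1-r)\chi}{1+r}\;\sim\;
\frac{r\psi+r\psi+(1-r)\chi}{1+r}.
\]
Iteration gives good numbers converging to $1$. As $R$ is closed,
$\phi\sim\psi$.
\end{proof}

\begin{lemma}\label{ScalarLem}
Two scalar states of $A$ that agree on $A^R$ are related by $R$.
\end{lemma}

\begin{proof}
Let $R_1$ be the restriction of $R$ to scalar states. It is convex,
symmetric and weak-$*$ compact. So
$W_1=\set{t(\omega-\omega')}{t\ge0,\ (\omega,\omega')\in R_1}$ is a
subspace of the dual of the real Banach space $A_{\mathrm{sa}}$. By
Lemma~\ref{StateLem}, each $f\in W_1$ with $\|f\|\le2$ is a difference
of two scalar states, and these are related by Lemma~\ref{CancelLem}.
Therefore:
\[
\set{f\in W_1}{\|f\|\le2}\;=\;\set{\omega-\omega'}{(\omega,\omega')\in R_1}.
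\]
This set is weak-$*$ compact. By the Krein--\v Smulian theorem $W_1$ is
weak-$*$ closed.

Suppose $a\in A_{\mathrm{sa}}$ is annihilated by $W_1$, and let
$\phi\sim\psi$. For each scalar state $\rho$ of $N$ we have
$(\rho\circ\phi,\rho\circ\psi)\in R_1$, by Example~\ref{OpEx}. Hence
$\phi(a)=\psi(a)$, and so $a\in A^R$. By the bipolar theorem, $W_1$
contains every bounded hermitian functional that vanishes on $A^R$. The
claim now follows from Lemma~\ref{CancelLem}.
\end{proof}

Injectivity allows us to pass from scalar states to all $N$-valued
states.

\begin{proposition}\label{InjProp}
Let $N$ be injective. For all $\phi,\psi\in\St(A)$,
\[
\phi\sim\psi\quad\Longleftrightarrow\quad
\phi\text{ and }\psi\text{ agree on }A^R.
\]
Consequently every $\Exp_N$-algebra is observable.
\end{proposition}

\begin{proof}
Assume that $\phi$ and $\psi$ agree on $A^R$. Let $\theta\colon N\to N$
be a ucp map of finite rank. The real vector space
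$\theta(N_{\mathrm{sa}})$ has a basis consisting of effects, and each
bounded hermitian functional on $N$ is a real linear combination of
states. So we can write, with a finite sum,
\[
\theta(b)\;=\;\textstyle\sum_j t_j\,\rho_j(b)\,p_j,
\qquad t_j\in\mathbb R,\quad \rho_j\text{ a scalar state},\quad
p_j\in\Ef(N).
\]
The scalar states $\omega_j=\rho_j\circ\phi$ and
$\omega'_j=\rho_j\circ\psi$ agree on $A^R$, so $\omega_j\sim\omega'_j$
by Lemma~\ref{ScalarLem}. Applying the operation $m_{p_j}$ of
Example~\ref{OpEx} gives
$m_{p_j}[\omega_j,\omega_j]\sim m_{p_j}[\omega_j',\omega_j]$. The
difference of these two maps is $(\omega_j-\omega_j')(-)p_j$, which
therefore lies in $W$. Since $W$ is a vector space:
\[
\theta\circ\phi-\theta\circ\psi\;=\;
\textstyle\sum_jt_j\,(\omega_j-\omega_j')(-)p_j\;\in\;W.
\]
Lemma~\ref{CancelLem} yields $\theta\circ\phi\sim\theta\circ\psi$. Now
let $\theta$ run through the net of Theorem~\ref{ConnesThm}. As $R$ is
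closed, we get $\phi\sim\psi$. The converse holds by the definition of
$A^R$.

For a non-empty algebra $X$, apply this to the kernel of
$\alpha\colon\St(N^X)\to X$. Lemma~\ref{CounitLem} then shows that $u_X$
is injective. The empty algebra is trivially observable.
\end{proof}

\subsection{An algebra with only constant observables}

We turn to the converse. Represent $N\subseteq B(H)$, with commutant
$N'$. Call a completely positive map $N\to N$ \emph{extendible} if it is
the restriction of a completely positive map $B(H)\to N$. Scalar states
are extendible, whereas $\id_N$ is extendible only when $N$ is
injective. We shall collapse the extendible states to a single point.
Since the operations have arbitrary arity, this requires a uniform bound
on the extensions involved. The bound comes from a central
decomposition.

For a unital $C^*$-algebra $B$ and a completely positive map
$\phi\colon B\to N$ there is a completely positive map
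\[
\widehat\phi\colon B\otimes_{\max}N'\longrightarrow B(H),\qquad
\widehat\phi(b\otimes y)=\phi(b)y,
\]
see~\cite[\S3.5]{BO}. It depends additively on $\phi$. Put
$C=N\otimes_{\max}N'$, and let $J\subseteq C$ be the kernel of the
canonical $*$-homomorphism $C\to B(H)\otimes_{\max}N'$. The first point
below is a standard argument going back to Lance~\cite{Lance},
see~\cite[\S3.6]{BO}.

\begin{lemma}\label{IdealLem}
\begin{enumerate}
\item If $\phi\colon N\to N$ is extendible, then $\widehat\phi(J)=0$.
The converse holds for $\phi\in\St(N)$.
\item For $\phi,\psi\in\St(N)$, the maps $\widehat\phi$ and
$\widehat\psi$ agree on $J$ if and only if $\phi-\psi=\nu-\nu'$ for some
extendible $\nu,\nu'\in\St(N)$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $\phi$ is extendible, then $\widehat\phi$ factors through
$B(H)\otimes_{\max}N'$, so it vanishes on $J$. Conversely, let $\phi$ be
ucp with $\widehat\phi(J)=0$. Then $\widehat\phi$ induces a ucp map on
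the subalgebra $C/J$ of $B(H)\otimes_{\max}N'$. Extend it, by Arveson's
theorem, to a ucp map $\Phi\colon B(H)\otimes_{\max}N'\to B(H)$. Since
$\Phi(1\otimes y)=y$, the algebra $1\otimes N'$ lies in the
multiplicative domain of $\Phi$. So for $b\in B(H)$ and $y\in N'$:
\[
\Phi(b\otimes1)\,y\;=\;\Phi(b\otimes y)\;=\;y\,\Phi(b\otimes1).
\]
Hence $b\mapsto\Phi(b\otimes1)$ takes values in $N''=N$, and it extends
$\phi$.

In the second point, the `if' part follows from the first point and
additivity. For the other part, let $z\in C^{**}$ be the central
projection such that $zC^{**}$ is the ultraweak closure of $J$. Let
$\overline\phi\colon C^{**}\to B(H)$ be the normal extension of
$\widehat\phi$. It is completely positive, and it satisfies
$\overline\phi(x(1\otimes y))=\overline\phi(x)y$ and
$\overline\phi((1\otimes y)x)=y\overline\phi(x)$, because these
equations hold for elementary tensors $x$. Define, for $a\in N$,
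\[
\sigma(a)=\overline\phi\big(z(a\otimes1)\big)
\qquad\text{and}\qquad
\phi_0(a)=\overline\phi\big((1-z)(a\otimes1)\big).
\]
Both maps are completely positive. Their values commute with $N'$, so
they lie in $N$. We have $\phi=\sigma+\phi_0$. Moreover
$\widehat{\phi_0}(x)=\overline\phi((1-z)x)$ for all $x\in C$, as one
checks on elementary tensors. Thus $\widehat{\phi_0}(J)=0$.

If $\widehat\psi$ agrees with $\widehat\phi$ on $J$, then their normal
extensions agree on $zC^{**}$. The same construction therefore gives
$\psi=\sigma+\psi_0$, with the \emph{same} $\sigma$ and with
$\widehat{\psi_0}(J)=0$. Pick a scalar state $\omega$ of $N$ and put:
\[
\nu=\phi_0+\omega(-)\sigma(1)
\qquad\text{and}\qquad
\nu'=\psi_0+\omega(-)\sigma(1).
\]
These maps are ucp, and $\nu-\nu'=\phi-\psi$. The map
$\omega(-)\sigma(1)$ is extendible because $\omega$ extends to a state
of $B(H)$. So $\widehat\nu$ and $\widehat{\nu'}$ vanish on $J$, and
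$\nu,\nu'$ are extendible by the first point.
\end{proof}

\begin{proposition}\label{NonInjProp}
If $N$ is not injective, there is an $\Exp_N$-algebra with more than one
point on which every observable is constant.
\end{proposition}

\begin{proof}
Let $R$ relate $\phi,\psi\in\St(N)$ when $\widehat\phi$ and
$\widehat\psi$ agree on $J$. This is an equivalence relation. To see
that it is a congruence, take $h\in\Exp_N(I)$ and pairs
$(\phi_i,\psi_i)\in R$ for $i\in I$. By Lemma~\ref{IdealLem} we have
$\phi_i-\psi_i=\nu_i-\nu_i'$, where $\nu_i,\nu_i'$ have ucp extensions
$\tilde\nu_i,\tilde\nu_i'\colon B(H)\to N$. By linearity of $h$:
\[
h[\phi_i]-h[\psi_i]\;=\;h[\nu_i]-h[\nu_i'].
\]
The two maps on the right have ucp extensions
$h\circ\tuple{\tilde\nu_i}$ and $h\circ\tuple{\tilde\nu_i'}$. So
$(h[\phi_i],h[\psi_i])\in R$, again by Lemma~\ref{IdealLem}.

Consider the algebra $X=\St(N)/R$. Each scalar state $\omega$ has
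$\widehat\omega(J)=0$, so all scalar states are related. Then
$N^R=\C1$ by Lemma~\ref{StateLem}, and $\Obs(X)$ consists of constants
by Lemma~\ref{CounitLem}. But $\id_N$ is not extendible, so
$\widehat{\id_N}(J)\neq0$. Hence $\id_N$ and $\omega$ give different
points of $X$.
\end{proof}

\section{Algebras of the expectation monad and operator systems}
\label{DualitySec}

We first generalize the left-hand side of~\eqref{JMEqn}. An object of
$\CCH_N$ is a $\Dst_N$-algebra with a compact Hausdorff topology; as
in~\cite{JM}, no compatibility between the two is imposed. Morphisms are
the continuous maps that are \emph{affine}, meaning that they are
$\Dst_N$-homomorphisms. The full subcategory $\CCH_{N,\obs}$ contains
the objects whose points are separated by morphisms to $\Ef(N)$.
Section~\ref{UFDstSec} gives a forgetful functor
$\Alg(\Exp_N)\to\CCH_N$.

\begin{proposition}\label{CCHProp}
For injective $N$ this functor is an isomorphism
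$\Alg(\Exp_N)\cong\CCH_{N,\obs}$.
\end{proposition}

\begin{proof}
It lands in $\CCH_{N,\obs}$ by Proposition~\ref{InjProp}, and it is
faithful. For fullness we use the density argument of~\cite{JM}. Let
$g\colon X\to Y$ be an affine continuous map between algebras
$(X,\alpha)$ and $(Y,\beta)$. The maps $\alpha$, $\beta$ and $\Exp_N(g)$
are homomorphisms, hence continuous. So $g\circ\alpha$ and
$\beta\circ\Exp_N(g)$ are continuous. They agree on $\Dst_N(X)$, and
thus everywhere, by Proposition~\ref{DenseProp}. Taking $g=\id$ shows
that the functor is also injective on objects.

Now let $X\in\CCH_{N,\obs}$ and $Q=\CCH_N(X,\Ef(N))$. Let $(Y,\beta)$ be
the product algebra $\Ef(N)^Q$. Evaluation $j\colon X\to Y$ is an affine
continuous injection, so it is a homeomorphism onto a closed subset. The
continuous map $\beta\circ\Exp_N(j)$ sends $\Dst_N(X)$ into $j(X)$. By
density it sends all of $\Exp_N(X)$ into $j(X)$. So $j(X)$ is a
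subalgebra. Transporting its structure along $j$ makes $X$ an algebra
with the given topology and convex structure.
\end{proof}

We can now assemble the main result.

\begin{theorem}\label{MainThm}
For a non-zero von Neumann algebra $N$ of degree $d$ the following are
equivalent.
\begin{enumerate}
\item $N$ is injective.
\item Every $\Exp_N$-algebra is observable.
\item The functor $\St\colon\OS_d\op\to\Alg_{\obs}(\Exp_N)$ is an
equivalence.
\item The functor $\St\colon\OS_d\op\to\Alg(\Exp_N)$ is an equivalence.
\end{enumerate}
When these conditions hold,
\[
\CCH_{N,\obs}\;\cong\;\Alg(\Exp_N)\;\simeq\;\OS_d\op.
\]
\end{theorem}

\begin{proof}
Propositions~\ref{InjProp} and~\ref{NonInjProp} give
$(1)\Leftrightarrow(2)$. The functor $\St$ is full and faithful by
Lemma~\ref{CounitLem}, so its essential image consists of the algebras
$X$ for which $u_X$ is bijective.

Assume (1), and let $(X,\alpha)$ be an algebra. Then $u_X$ is injective,
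by (2). Each $\phi\in\St(\Obs(X))$ extends to some $h\in\St(N^X)$, and
then $u_X(\alpha(h))=\phi$ by the definition of $\Obs(X)$. This proves
(4). The implication $(4)\Rightarrow(3)$ holds because each $\St(A)$ is
observable.

Assume (3). Embed $N$ in a product $P$ of matrix algebras of size at
most $d$. Let $X$ be the image of the restriction map $\St(P)\to\St(N)$,
and let $R$ be its kernel. The algebra $X$ is observable, as a
subalgebra of $\St(N)$. Lemma~\ref{StateLem} gives $P^R=N$. So by
Lemma~\ref{CounitLem} the unit $u_X$ is the inclusion
$X\hookrightarrow\St(N)$. It is bijective by (3), whence $\id_N\in X$.
Thus $N$ is a retract of the injective system $P$, which proves (1).

The last claim follows from Proposition~\ref{CCHProp}.
\end{proof}

Taking $N=\C$ returns~\eqref{JMEqn}, together with the fact that all
$\Exp$-algebras are observable. Taking $N=B(H)$ gives the following.

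\begin{corollary}\label{MonadicCor}
For every infinite-dimensional Hilbert space $H$ the functor
$\OS(-,B(H))\colon\OS\op\to\Sets$ is monadic. For finite $d$, so is
$\OS(-,M_d)\colon\OS_d\op\to\Sets$.\qed
\end{corollary}

\begin{remark}
The subscript on $\CCH_{N,\obs}$ is needed, already for $N=\C$. The
discrete two-element semilattice is a convex compact Hausdorff space
whose affine maps to $[0,1]$ are constant. Roberts' compact convex set
without extreme points~\cite{Roberts} is a non-observable example that
even lies in a topological vector space.
\end{remark}

\section{Algebras of the expectation monad and effect modules}
\label{EModSec}

Complete positivity was built into $\Exp_N$. A literal substitution of
$\Ef(N)$ for $[0,1]$ in the definition of~\cite{JM} gives instead:
\[
\Exp^+_N(X)\;=\;\EMod\big(\Ef(N)^X,\Ef(N)\big)
\;\cong\;\{\text{positive unital maps }N^X\to N\}.
\]
This is a monad via the formulas~\eqref{MonadEqn}, and it contains
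$\Exp_N$ as a submonad. Its comparison functor
$\BEMod\op\to\Alg(\Exp_N^+)$ sends $M$ to $\EMod(M,\Ef(N))$. As before,
a left adjoint is given by taking homomorphisms into $\Ef(N)$.

\begin{proposition}\label{BallProp}
The functor $\BEMod\op\to\Alg(\Exp^+_N)$ is an equivalence if and only
if $N$ is commutative.
\end{proposition}

\begin{proof}
A commutative $N$ is injective and has $d=1$ and $\Exp_N^+=\Exp_N$, so
Theorem~\ref{MainThm} applies. For non-commutative $N$, let
$A\subseteq C(\mathbb T)$ be the span of $1,z,\bar z$. By the unitary
dilation theorem, $\phi\mapsto\phi(z)$ identifies $X=\St(A)$ with the
closed unit ball of $N$. Positive unital maps between $C^*$-algebras are
contractive~\cite[Ch.~2]{Paulsen}. So $X$ is an $\Exp^+_N$-subalgebra of
the algebra $Y$ of all positive unital maps $A\to N$. By
Lemma~\ref{CounitLem}, the homomorphisms $X\to\Ef(N)$ are exactly the
evaluations at effects of $A$. Hence the unit of the adjunction at $X$
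is the inclusion $X\hookrightarrow Y$.

There is a partial isometry $v\neq0$ in $N$ with $v^2=0$, and it
satisfies $\|wv+\bar wv^*\|=|w|$ for $w\in\C$. The element
$c+wz+\bar w\bar z$ of $A$ is positive iff $c\ge2|w|$. So $z\mapsto2v$
defines an element of $Y$ outside $X$, and the unit is not an
isomorphism.
\end{proof}

The algebras thus carry more information than an effect module, although
only effect modules occur in the definition of $\Exp^+_N$. Call
$A\in\OS_d$ \emph{$d$-stable} if
\[
(\theta\otimes\id)\big(M_n(A)^+\big)\subseteq M_m(A)^+
\quad\text{for all positive }\theta\colon M_n\to M_m\text{ with }m,n\le d.
\]
We shall use the Horodecki criterion~\cite{HHH}. A positive
$y\in M_n\otimes M_m$ is \emph{separable}, that is, a sum of tensors of
positive matrices, iff $(\theta\otimes\id)(y)\ge0$ for all positive
$\theta\colon M_n\to M_m$. The same holds with the two factors
interchanged. Unital maps $\theta$ suffice: add a small multiple of
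$\mathrm{Tr}(-)1$ and conjugate by the inverse square root of the image
of $1$.

\begin{lemma}\label{StableLem}
Let $N$ be injective. A system $A\in\OS_d$ is $d$-stable if and only if
$h\circ f$ is completely positive for all sets $I$, all ucp maps
$f\colon A\to N^I$ and all $h\in\Exp^+_N(I)$.
\end{lemma}

\begin{proof}
Assume the second condition, and let $n,l\le d$. Since $M_n$ and $M_l$
are retracts of $N$, the map $\kappa\circ f$ is completely positive for
every ucp $f\colon A\to M_l$ and every positive unital
$\kappa\colon M_l\to M_n$. So for $x\in M_n(A)^+$ the matrix
$(\id\otimes f)(x)$ is separable. Hence $(\theta\otimes f)(x)\ge0$ for
every positive $\theta\colon M_n\to M_m$. The maps $f$, for all
$l\le d$, jointly embed $A$. So $(\theta\otimes\id)(x)\ge0$.

Conversely, let $A$ be $d$-stable. The system $N^I$ is injective, so it
is a retract of a product $P=\prod_jM_{m_j}$ with $m_j\le d$. We may
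thus assume that $f\colon A\to P$ is ucp and $h\colon P\to N$ is
positive and unital. Because $N\in\OS_d$, it suffices to show that
$h\circ f$ is $n$-positive for all $n\le d$. Take $x\in M_n(A)^+$ and
put $y=(\id\otimes f)(x)$. By stability and the Horodecki criterion,
each component $y_j\in M_n\otimes M_{m_j}$ is separable. We can write:
\[
y_j=\textstyle\sum_kp_{jk}\otimes b_{jk},
\qquad\text{with}\qquad
\sum_kb_{jk}=(\mathrm{Tr}\otimes\id)(y_j)\le n\|x\|1,
\]
where the $p_{jk}$ are rank-one projections and $b_{jk}\ge0$. Choose a
finite $\varepsilon$-net $F$ in the set of rank-one projections of
$M_n$, and replace each $p_{jk}$ by a nearest point of $F$. The change
in $y_j$ lies between $\pm\varepsilon1\otimes\sum_kb_{jk}$. So $y$ is
within distance $\varepsilon n\|x\|$ of an element
$\sum_{p\in F}p\otimes c_p$ with $c_p\in P^+$. The bounded map
$\id\otimes h$ sends such elements to positive ones. Letting
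$\varepsilon\to0$ gives $(\id\otimes h)(y)\ge0$.
\end{proof}

\begin{theorem}\label{PosThm}
For injective $N$ of degree $d$, the category $\Alg(\Exp^+_N)$ is dually
equivalent to the full subcategory of $d$-stable systems in $\OS_d$.
\end{theorem}

\begin{proof}
An $\Exp_N^+$-algebra is in particular an $\Exp_N$-algebra. By
Theorem~\ref{MainThm} we may take the latter to be $\St(A)$, with
$A\in\OS_d$. Let $h\in\Exp_N^+(I)$ and $\phi_i\in\St(A)$, and let $\rho$
be a scalar state of $N$. Both $\rho$ and $\rho\circ h$ are completely
positive, so they act as in~\eqref{OpEqn}. The algebra laws give:
\[
\rho\circ\big(h[\phi_i]\big)\;=\;\rho\big[h[\phi_i]\big]
\;=\;(\rho\circ h)[\phi_i]\;=\;\rho\circ h\circ\tuple{\phi_i}.
\]
As $\rho$ is arbitrary, \eqref{OpEqn} holds for $h$ as well. Thus the
$\Exp_N^+$-structure is determined by $A$, and $A$ is $d$-stable by
Lemma~\ref{StableLem}. Conversely, if $A$ is $d$-stable, the same lemma
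shows that $\St(A)$ is a subalgebra of the $\Exp^+_N$-algebra of all
positive unital maps $A\to N$. Finally, the $\Exp_N$-homomorphisms
between such algebras are given by precomposition with ucp maps, so they
preserve all operations~\eqref{OpEqn}.
\end{proof}

\section{A non-commutative formulation of \'Swirszcz's theorem}
\label{RadonSec}

\'Swirszcz also showed that compact convex sets are the algebras of the
Radon monad on compact Hausdorff spaces. In non-commutative topology
these spaces are replaced by the opposite of the category $\Cstar$ of
unital $C^*$-algebras and unital $*$-homomorphisms. The forgetful
functor $\Cstar\to\OS$ has a left adjoint $F$, the universal
$C^*$-algebra of Kirchberg and Wassermann~\cite{KW}. The induced comonad
on $\Cstar$ is the completely positive variant of the one studied by
Westerbaan~\cite{Westerbaan}. Its Kleisli maps are the ucp maps between
$C^*$-algebras. We identify its Eilenberg--Moore category.

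\begin{theorem}\label{RadonThm}
The functor $F\colon\OS\to\Cstar$ is comonadic. Thus the coalgebras of
this comonad are the complete operator systems.
\end{theorem}

\begin{proof}
Let $N=B(H)$ with $H$ infinite-dimensional. Then
$\Hom(FA,N)\cong\St(A)$, and $\St$ is monadic by
Corollary~\ref{MonadicCor}. Hence $F$ reflects isomorphisms. Let
$f,g\colon A\to B$ be ucp maps such that $Ff,Fg$ have a split equalizer
$E$. Their equalizer in $\OS$ is $S=\set{a\in A}{f(a)=g(a)}$. By Beck's
theorem it remains to show that the canonical map $k\colon FS\to E$ is
an isomorphism.

Applying $\Hom(-,N)$ to the split equalizer gives a split coequalizer of
sets:
\[
\St(B)\rightrightarrows\St(A)\longrightarrow\Hom(E,N).
\]
The monadic functor $\St$ preserves the coequalizer of such a pair, so
$\St(S)$ is a coequalizer too. Therefore precomposition with $k$ is a
bijection $\Hom(E,N)\to\Hom(FS,N)$, for every infinite-dimensional $H$.

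In particular, a faithful representation of $FS$, if $FS\neq0$, factors
through $k$. So $k$ is injective. For surjectivity assume $E\neq0$, and
let $\pi$ be an infinite multiple of the universal representation of
$E$. If a unitary $w$ commutes with $\pi(k(FS))$, then $\pi$ and
$w\pi(-)w^*$ agree after composition with $k$, so they are equal. Hence
$\pi(k(FS))''=\pi(E)''\cong E^{**}$. The closed subspace $k(FS)$ is thus
weakly dense in $E$, and so it equals $E$.
\end{proof}

\section{The expectation monad in earlier work}\label{EarlierSec}

The monad $\Exp$, the notion of observability, and the use of
ultrafilters and dense distributions all come from~\cite{JM}. The case
$N=\C$ of Theorem~\ref{MainThm} is known. It combines Kadison's
duality~\cite{Kadison} with the work of \'Swirszcz~\cite{Swirszcz}, as
explained in~\cite{JMF,Furber}; see~\cite{Keimel,FJ} for the Radon
monad. We claim no novelty for Lemmas~\ref{CancelLem}
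and~\ref{ScalarLem}, which are the scalar part of our argument.

Dualities for concrete non-commutative convex sets are due to Webster
and Winkler~\cite{WW} and to Davidson and Kennedy~\cite{DK}.
Magajna~\cite{Magajna} studies $C^*$-convex sets of completely positive
maps. For $N=B(H)$, the equivalence between $\CCH_{N,\obs}$ and
$\OS_d\op$ should be seen as a one-sorted version of these dualities.
Blecher and Pretorius~\cite{BP} characterize compact matrix convex sets
abstractly, by convex structure and topology. The elements of
$\Dst_N(X)$ are finitely supported quantum instruments; see~\cite{Fritz}
for monads of instruments. The monadicity theorems of~\cite{CT,LL}
concern forgetful functors between operator-algebraic categories,
whereas our state functors are contravariant. The relation between
injectivity and tensor products with the commutant, which underlies
Lemma~\ref{IdealLem}, goes back to~\cite{Lance,EL}.

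To our knowledge the following are new.
\begin{itemize}
\item Observability is a consequence of the monad laws for every
injective $N$, starting with $N=M_2$. This makes $\OS\op$ monadic over
$\Sets$, and $\OS$ comonadic over $\Cstar$.
\item Both automatic observability and the duality for observable
algebras characterize injectivity among all von Neumann algebras.
\item The algebras of the effect module monad $\Exp_N^+$ are dual to the
$d$-stable operator systems, for injective $N$.
\end{itemize}

We have not classified the algebras for non-injective $N$.
Proposition~\ref{NonInjProp} shows that such a classification needs more
than $N$-valued observables, because these cannot distinguish the
algebra constructed there from a single point.

\end{document}
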